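\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\ANbhd}{\mathsf{ANbhd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}

\title{Continuation of attractors:\\ an elementary proof of conjugacy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The attractors of a parametrized dynamical system form an \'etal\'e space over the parameter space. Dowling, Kalies and Vandervorst proved that conjugate families on compact metric spaces have homeomorphic \'etal\'e spaces, which makes the cohomology of the associated sheaves a conjugacy invariant. We derive their theorem from the definition of an omega-limit set and the tube lemma. The proof uses no metric, no repellers and no sheaf theory. It applies to compact Hausdorff phase spaces and needs no hypothesis on their connected components.
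\end{abstract}

\section{Introduction}

Since the work of Conley \cite{Conley}, attractors have served as the building blocks for describing global dynamics. For a single system they form a bounded, distributive lattice, cf.\ \cite{KMV}. When a parameter is varied, attractors may appear, merge or jump in size, whereas an attracting neighborhood survives every small perturbation. Continuation theory uses this persistence to compare attractors at different parameter values.

For isolated invariant sets the theory goes back to Conley \cite{Conley} and Montgomery \cite{Mont}, who assemble these sets into a space lying over the space of flows. Salamon \cite{Salamon} studies continuation in the product of phase space and parameter space, and Franzosa \cite{Franzosa} treats Morse decompositions. Building on Montgomery's approach, Dowling, Kalies and Vandervorst \cite{DKV} attach to a parametrized system $\phi_*\colon\Lambda\to\DS(\T,X)$ an \emph{\'etal\'e space of attractors} $\phi_*^{-1}\Pi[\Att]$, and they detect bifurcations with the cohomology of the resulting sheaves. Their bifurcation criteria, and their passage from normal forms to conjugate families, rest on the Conjugacy Invariance Theorem \cite[Thm.~8.7]{DKV}. We prove it in the following form.

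\medskip
\noindent\textbf{Theorem} (Conjugacy Invariance Theorem, cf.\ Thm.~\ref{thm:CIT})
{\em A conjugacy between two parametrized dynamical systems on compact Hausdorff spaces, over an arbitrary topological space $\Lambda$, induces a homeomorphism over $\Lambda$ between their \'etal\'e spaces of attractors.}
\medskip

A conjugacy $h^\lambda$ matches the attractors at each parameter value $\lambda$, and the issue is whether this matching is continuous. The \'etal\'e topology is defined by neighborhoods that do not depend on $\lambda$, but the conjugacy turns such a neighborhood into one that moves with $\lambda$.

The only earlier proof we know is the one in \cite{DKV}, for compact metric spaces; Kalies and Wehbe \cite{KW} quote the theorem in that form. That proof treats unions of connected components separately, by means of an extra hypothesis on the conjugacy. In the remaining case it constructs an auxiliary attracting neighborhood and an auxiliary repelling neighborhood, and uses the \'etal\'e property to make three local sections agree. It then controls the moving neighborhood in the Hausdorff metric, and identifies its attractor through attractor--repeller duality, cf.\ \cite{KMV}.

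We replace these steps by one observation. Place the fixed neighborhood and the moving one between their intersection and their union. At the initial parameter value the two coincide, so after some time the closure of the union is mapped into the interior of the intersection. This is an open condition on the parameter, and it forces all sets in between to have the same attractor.

The observation is made precise in Lemma~\ref{lem:sandwich}. Its closest precedent is the fact that two isolating neighborhoods of one invariant set still isolate a common set after perturbation, cf.\ \cite{Mont}, \cite[Lemma~6.2]{Salamon} and \cite[Lemma~5.2]{DKV}. The idea of working in $\Lambda\times X$ is classical \cite{Conley,Salamon}, and we take the time window $[T,2T]$ from the proof of \cite[Lemma~5.1]{DKV}. None of these results is assumed. Besides elementary point-set topology, we use only two standard properties of the compact-open topology, which are stated in Section~\ref{ssc:etale}.

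Section~\ref{sec:ds} recalls attractors and shows that a conjugacy preserves omega-limit sets. Section~\ref{sec:cont} proves the continuation lemma. Section~\ref{sec:inv} describes the \'etal\'e space and proves the theorem, and Section~\ref{sec:coh} records the consequence for sheaf cohomology.

\section{Dynamical systems and attractors}\label{sec:ds}

Throughout, $X$ and $Y$ are compact Hausdorff spaces, and $\T$ is one of $\Z,\Z^+,\R,\R^+$ with its usual topology. All times and time intervals are taken in $\T$.

A \emph{dynamical system} on $X$ is a continuous map $\phi\colon\T\times X\to X$, written $\phi_t(x)=\phi(t,x)$, with $\phi_0=\mathrm{id}$ and $\phi_{t+s}=\phi_t\circ\phi_s$. We denote by $\DS(\T,X)$ the set of these maps with the compact-open topology. For $P\subset X$ put
\[
\gamma^t_\phi(P):=\bigcup_{s\ge t}\phi_s(P),\qquad
\omega_\phi(P):=\bigcap_{t\ge0}\cl\gamma^t_\phi(P).
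\]
The \emph{tails} $\gamma^t_\phi(P)$ decrease as $t$ increases. For $P,Q\subset X$ and $T\ge0$ we have
\begin{gather}
\phi_T(P)\subset Q\ \Longrightarrow\ \omega_\phi(P)\subset\omega_\phi(Q),\label{eq:absorb}\\
\omega_\phi(\cl P)=\omega_\phi(P).\label{eq:closure}
\end{gather}
Indeed, the hypothesis of \eqref{eq:absorb} gives $\gamma^{t+T}_\phi(P)\subset\gamma^t_\phi(Q)$, and continuity gives $\gamma^t_\phi(\cl P)\subset\cl\gamma^t_\phi(P)$. The case $T=0$ of \eqref{eq:absorb} says that $\omega_\phi$ is monotone.

A set $U\subset X$ with $\omega_\phi(U)\subset\Int U$ is an \emph{attracting neighborhood}, and $\omega_\phi(U)$ is then an \emph{attractor}. We write $\ANbhd(\phi)$ and $\Att(\phi)$ for the collections of these sets.

\begin{definition}\label{def:conj}
A homeomorphism $h\colon X\to Y$ is a \emph{conjugacy} from $\phi\in\DS(\T,X)$ to $\psi\in\DS(\T,Y)$ if there is a continuous map $\tau\colon\T\times X\to\T$ such that
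\begin{enumerate}
\item[(i)] for each $x$, the map $\tau(\cdot,x)$ is an increasing bijection of $\T$ that fixes $0$;
\item[(ii)] $h(\phi_t(x))=\psi_{\tau(t,x)}(h(x))$ for all $t$ and $x$.
\end{enumerate}
\end{definition}

This is the notion used in \cite{DKV}, where monotone reparametrizations are understood to preserve the direction of time, cf.\ \cite[Rmks.~2.2 and 3.5]{DKV}. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:conj}
Let $h$ be a conjugacy from $\phi$ to $\psi$. Then
\[
h\bigl(\omega_\phi(P)\bigr)=\omega_\psi\bigl(h(P)\bigr)\qquad\text{for all }P\subset X.
\]
Consequently, taking images under $h$ gives bijections $\ANbhd(\phi)\to\ANbhd(\psi)$ and $\Att(\phi)\to\Att(\psi)$.
\end{lemma}

\begin{proof}
By (i) and (ii),
\[
h\bigl(\gamma^t_\phi(P)\bigr)=\bigl\{\psi_s(h(x)) \bigm| x\in P,\ s\ge\tau(t,x)\bigr\}.
\]
Given $t\ge0$, compactness provides $c\ge0$ with $\tau(t,\cdot)\le c$, and then $\gamma^c_\psi(h(P))\subset h(\gamma^t_\phi(P))$. Given $c\ge 0$, the open sets $\{x\mid\tau(t,x)>c\}$ increase with $t\ge0$ and cover $X$, so one of them equals $X$. For that $t$ we have $h(\gamma^t_\phi(P))\subset\gamma^c_\psi(h(P))$. Both assertions follow, because $h$ commutes with closures, intersections and interiors.
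\end{proof}

\section{Continuation of attracting neighborhoods}\label{sec:cont}

Let $\Lambda$ be any topological space. A \emph{parametrized dynamical system} on $X$ over $\Lambda$ is a family $\phi^\lambda\in\DS(\T,X)$, $\lambda\in\Lambda$, for which $(\lambda,t,x)\mapsto\phi^\lambda_t(x)$ is continuous. The \emph{slices} of a set $S\subset\Lambda\times X$ are the sets $S_\lambda:=\{x\mid(\lambda,x)\in S\}$.

\begin{lemma}[Sandwich Lemma]\label{lem:sandwich}
Let $W\subset K\subset\Lambda\times X$, with $W$ open and $K$ closed, and suppose that
\[
\omega_{\phi^{\lambda_0}}(K_{\lambda_0})\subset W_{\lambda_0}.
\]
Then $\lambda_0$ has an open neighborhood $D$ such that, for each $\lambda\in D$, all sets $N$ with $W_\lambda\subset N\subset K_\lambda$ are attracting neighborhoods for $\phi^\lambda$ and have the same attractor.
\end{lemma}

\begin{proof}
The compact sets $\cl\gamma^t_{\phi^{\lambda_0}}(K_{\lambda_0})$ decrease, and their intersection lies in the open set $W_{\lambda_0}$. Hence $\gamma^T_{\phi^{\lambda_0}}(K_{\lambda_0})\subset W_{\lambda_0}$ for some $T>0$. Put $I=[T,2T]$. The set
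\[
\bigl\{(\lambda,t,x)\in\Lambda\times I\times X \bigm| (\lambda,x)\notin K\ \text{ or }\ (\lambda,\phi^\lambda_t(x))\in W\bigr\}
\]
is open and contains $\{\lambda_0\}\times I\times X$. Since $I\times X$ is compact, the tube lemma shows that it contains $D\times I\times X$ for some open $D\ni\lambda_0$.

Fix $\lambda\in D$ and a set $N$ with $W_\lambda\subset N\subset K_\lambda$. By the choice of $D$,
\[
C:=\phi^\lambda(I\times K_\lambda)\subset W_\lambda\subset N\subset K_\lambda .
\]
In particular $\phi^\lambda_T(K_\lambda)\subset N\subset K_\lambda$. By \eqref{eq:absorb} we get $\omega_{\phi^\lambda}(N)=\omega_{\phi^\lambda}(K_\lambda)$, which does not depend on $N$.

Every $s\ge T$ can be written as $r+nT$ with $r\in I$ and $n\in\Z^+$, and so $\phi^\lambda_s(K_\lambda)\subset\phi^\lambda_r(K_\lambda)\subset C$. The set $C$ is compact, hence closed. Therefore $\omega_{\phi^\lambda}(N)\subset C\subset W_\lambda\subset\Int N$.
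\end{proof}

\section{\'Etal\'e spaces and conjugacy invariance}\label{sec:inv}

\subsection{The \'etal\'e space of a parametrized system}\label{ssc:etale}

Since $\T\times X$ is locally compact Hausdorff, the compact-open topology has the following two properties, cf.\ \cite[Thms.~46.10 and 46.11]{Munkres}.
\begin{enumerate}
\item[(a)] The evaluation map $\DS(\T,X)\times\T\times X\to X$ is continuous.
\item[(b)] A family $(\phi^\lambda)$ is a parametrized dynamical system if and only if the map $\phi_*\colon\Lambda\to\DS(\T,X)$, $\lambda\mapsto\phi^\lambda$, is continuous.
\end{enumerate}

For $U\subset X$ let $\Phi_U:=\{\phi\in\DS(\T,X)\mid U\in\ANbhd(\phi)\}$. This set is open. To see this, use (a) to regard $\DS(\T,X)$ itself as the parameter space $\Lambda$, and apply Lemma~\ref{lem:sandwich} to $W=\Lambda\times\Int U$ and $K=\Lambda\times\cl U$. By \eqref{eq:closure}, the hypothesis of the lemma holds at every point of $\Phi_U$.

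\begin{definition}[cf.\ \cite{DKV}]
The space $\Pi[\Att]$ consists of the pairs $(\phi,A)$ with $\phi\in\DS(\T,X)$ and $A\in\Att(\phi)$. Its topology is generated by the sets
\[
\Theta_U(\Omega):=\bigl\{(\phi,\omega_\phi(U))\bigm|\phi\in\Omega\bigr\},\qquad U\subset X,\quad\Omega\subset\Phi_U\text{ open}.
\]
For a parametrized system $\phi_*$, the pullback $\phi_*^{-1}\Pi[\Att]$ is the subspace of $\Lambda\times\Pi[\Att]$ formed by the points $(\lambda,\phi^\lambda,A)$. We abbreviate such a point to $(\lambda,A)$ and put $\pi(\lambda,A)=\lambda$.
\end{definition}

If $D\subset\Lambda$ is open and $U\in\ANbhd(\phi^\lambda)$ for all $\lambda\in D$, we call
\[
[U,D]_\phi:=\bigl\{(\lambda,\omega_{\phi^\lambda}(U))\bigm|\lambda\in D\bigr\}
\]
a \emph{sheet}. The products $D\times\Theta_U(\Omega)$, with $D\subset\Lambda$ any open set, generate the topology of $\Lambda\times\Pi[\Att]$. Such a product meets the pullback in the sheet $[U,D\cap\phi_*^{-1}(\Omega)]_\phi$, and every sheet arises in this way with $\Omega=\Phi_U$. Thus \emph{the sheets generate the topology of $\phi_*^{-1}\Pi[\Att]$.}

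\subsection{The Conjugacy Invariance Theorem}

\begin{definition}\label{def:pconj}
A \emph{conjugacy} between parametrized systems $\phi_*\colon\Lambda\to\DS(\T,X)$ and $\psi_*\colon\Lambda\to\DS(\T,Y)$ is a continuous map $h\colon\Lambda\times X\to Y$ such that each $h^\lambda:=h(\lambda,\cdot)$ is a conjugacy from $\phi^\lambda$ to $\psi^\lambda$.
\end{definition}

\begin{theorem}[Conjugacy Invariance Theorem]\label{thm:CIT}
Let $X$ and $Y$ be compact Hausdorff spaces, let $\Lambda$ be a topological space, and let $h$ be a conjugacy between $\phi_*\colon\Lambda\to\DS(\T,X)$ and $\psi_*\colon\Lambda\to\DS(\T,Y)$. Then $h_*(\lambda,A):=(\lambda,h^\lambda(A))$ defines a homeomorphism which makes the following diagram commute:
\[
\begin{tikzcd}
\phi_*^{-1}\Pi[\Att]\arrow[rr,"h_*"]\arrow[dr,"\pi"'] && \psi_*^{-1}\Pi[\Att]\arrow[dl,"\pi"]\\
&\Lambda&
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
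By Lemma~\ref{lem:conj}, $h_*$ is a bijection over $\Lambda$. Fix $\lambda_0\in\Lambda$, and let $U\in\ANbhd(\phi^{\lambda_0})$ and $V\in\ANbhd(\psi^{\lambda_0})$ be related by $V=h^{\lambda_0}(U)$. By the same lemma, either of the two sets may be prescribed. Put
\[
W:=(\Lambda\times\Int U)\cap h^{-1}(\Int V),\qquad
K:=(\Lambda\times\cl U)\cup h^{-1}(\cl V).
\]
Then $W$ is open, $K$ is closed, $W_{\lambda_0}=\Int U$ and $K_{\lambda_0}=\cl U$. In view of \eqref{eq:closure}, Lemma~\ref{lem:sandwich} applies and gives an open set $D\ni\lambda_0$.

For $\lambda\in D$, both $U$ and $(h^\lambda)^{-1}(V)$ lie between $W_\lambda$ and $K_\lambda$. They are therefore attracting neighborhoods of the same attractor of $\phi^\lambda$. By Lemma~\ref{lem:conj}, $V\in\ANbhd(\psi^\lambda)$ and $h^\lambda(\omega_{\phi^\lambda}(U))=\omega_{\psi^\lambda}(V)$. This means that
\begin{equation}\label{eq:sheets}
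h_*\bigl([U,D\cap D']_\phi\bigr)=[V,D\cap D']_\psi\qquad\text{for every open }D'\subset\Lambda .
\end{equation}

Now take any sheet $[U,D']_\phi$ and any $\lambda_0\in D'$. By \eqref{eq:sheets}, the image of this sheet contains a sheet through its point over $\lambda_0$. Hence images of sheets are open. Starting instead from a sheet $[V,D']_\psi$, the same identity shows that preimages of sheets are open. Since the sheets generate both topologies, the bijection $h_*$ is a homeomorphism.
\end{proof}

\begin{remark}
Theorem~\ref{thm:CIT} contains \cite[Thm.~8.7]{DKV}. That result assumes in addition that $X$ and $Y$ are metric, that the reparametrization of time depends continuously on $\lambda$, and that $h^\lambda$ matches the connected components of $X$ and $Y$ in a way independent of $\lambda$, cf.\ \cite[Def.~8.3]{DKV}.
\end{remark}

\begin{remark}
The proof does not use that $\pi$ is a local homeomorphism, but this also follows from Lemma~\ref{lem:sandwich}. If $U$ and $U'$ are attracting neighborhoods of the same attractor at $\lambda_0$, apply the lemma to $W=\Lambda\times\Int(U\cap U')$ and $K=\Lambda\times\cl(U\cup U')$. Its hypothesis holds because $\omega_{\phi^{\lambda_0}}$ preserves finite unions. Thus two sheets that meet over $\lambda_0$ agree over a neighborhood of $\lambda_0$. It follows that the sheets form a basis and that $\pi$ maps each of them homeomorphically onto an open set.
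\end{remark}

\begin{remark}
The inner set $W$ supplies information that the Hausdorff metric does not. For the semiflow of $\dot x=-x$ on $[-2,2]$, the set $U=[-1,1]$ is an attracting neighborhood. For $0<\varepsilon<1$ the compact set $U\setminus(-\varepsilon,\varepsilon)$ is at Hausdorff distance $\varepsilon$ from $U$ and is not one. An argument by Hausdorff distance must therefore control the complement of the moving neighborhood as well. In the proof above this control comes from the openness of $h^{-1}(\Int V)$.
\end{remark}

\section{Attractor sheaves and their cohomology}\label{sec:coh}

Let $\mathscr S^\phi$ be the sheaf of continuous sections of $\phi_*^{-1}\Pi[\Att]$. With pointwise operations it is a sheaf of bounded, distributive lattices, cf.\ \cite[Sects.~6--8]{DKV}. Given a functor $\mathsf F$ from such lattices to rings, let $\mathscr F^\phi$ be the sheafification of $\mathsf F\circ\mathscr S^\phi$. The Boolean ring functor gives the \emph{attractor sheaf} of \cite{DKV}, and the $\Z_2$-monoid ring functor gives the \emph{free attractor sheaf}.

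\begin{corollary}
If $\phi_*$ and $\psi_*$ are conjugate, then $\mathscr F^\phi\cong\mathscr F^\psi$. In particular,
\[
H^k(\Lambda,\Lambda';\mathscr F^\phi)\cong H^k(\Lambda,\Lambda';\mathscr F^\psi)
\]
for all $k\ge0$ and all subspaces $\Lambda'\subset\Lambda$.
\end{corollary}

\begin{proof}
The lattice order on attractors is inclusion, so each bijection $A\mapsto h^\lambda(A)$ is a lattice isomorphism. By Theorem~\ref{thm:CIT}, composition with $h_*$ is then an isomorphism $\mathscr S^\phi\to\mathscr S^\psi$ of sheaves of lattices. Applying $\mathsf F$, sheafifying and taking cohomology all preserve isomorphisms.
\end{proof}

\end{document}
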